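\documentclass[12pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}

\title{Equilibrium Numbers in Bimatrix Games\\ Beyond Cyclic Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The number of equilibria of a nondegenerate $d\times n$ game is at
most the maximum vertex number $g(d,n)$ of its best-response polytope.
For fixed~$d$, Ickstadt, Theobald and von Stengel showed that games
from dual cyclic polytopes miss this bound by a fraction $O(1/n)$.
We improve their result from both sides.
For odd $d=2\ell+1$ and even~$n$, we construct games that lower the
leading term of the missing fraction from $\binom{\ell+1}2/n$ to
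$\binom\ell2/n$.
No game whose $d$-dimensional polytope is dual cyclic achieves this.
Conversely, for each $d\ge4$ we prove that every game misses a fraction
$\Omega(1/n)$, so the order $1/n$ is exact.
For $5\times n$ games with $n\ge5$, the maximum number of equilibria
lies between $n^2+2n-14$ and $n^2+2.4n-1$.
\end{abstract}

\section{Introduction}

A nondegenerate bimatrix game has finitely many Nash equilibria.
How many it can have is a question about pairs of polytopes, whose
complementary vertices represent the equilibria.
One such pair is the \emph{artificial} equilibrium, which we always
include in the count.
Let $M(d,n)$ be the maximum number of equilibria of a nondegenerate
$d\times n$ game, so that the maximum number of Nash equilibria is
$M(d,n)-1$.

Let $g(d,n)$ be the maximum number of vertices of a $d$-polytope with
$d+n$ facets.
Then $M(d,n)\le g(d,n)$ \cite{Kei}.
We study the gap between these numbers when $d$ is fixed and $n$ grows.
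Throughout, $\ell=\lfloor d/2\rfloor$.

Ickstadt, Theobald and von Stengel \cite{ITS} determined $M(3,n)$.
For $d\ge4$, their Theorems 7 and~8, with the remark that follows them,
give
\begin{equation}
\label{old}
1-\frac{M(d,n)}{g(d,n)}\le\frac cn+O\Bigl(\frac1{n^2}\Bigr),
\qquad
c=\begin{cases}
\binom\ell2&\text{if $d+n$ is even,}\\[.5ex]
\binom{\ell+1}2&\text{if $d+n$ is odd.}
\end{cases}
\end{equation}
Their games are built from dual cyclic polytopes.
This leaves open whether other games do better, and whether the left
side of (\ref{old}) can be of smaller order than $1/n$.

\subsection{Our results and methods}

In Section~\ref{s-odd} we show that other games do better.
For odd $d$, inequality (\ref{old}) holds with $c=\binom\ell2$ for
\emph{both} parities of~$n$.
For odd $d\ge5$ and every even $n\ge3d-5$, the new games have strictly
more equilibria than those of \cite{ITS}. For example:
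\[
\begin{array}{l|rrr}
d\times n & 5\times10 & 5\times20 & 7\times20\\\hline
\text{construction of \cite{ITS}} & 102 & 402 & 2720\\
\text{Theorem~\ref{t-new}} & 106 & 426 & 2834\\
g(d,n) & 132 & 462 & 3542
\end{array}
\]
We start from a game in which both dimensions are even and add one row
and two columns.
This doubles every equilibrium.
It also turns certain infeasible points of the original best-response
polytope into two further equilibria each.
For $d=3$ the same construction gives the optimal number $2n+2$.
The improvement cannot be obtained by relabeling cyclic polytopes, nor
by changing only the $n$-dimensional polytope
(Proposition~\ref{p-cyc}).

In Section~\ref{s-upper} we prove that for all $d\ge4$ and $n\ge1$
\[
M(d,n)\le g(d,n)-4^{-d}\binom{d+n}{\ell-1}.
\]
Together with (\ref{old}), this determines the order of the gap:
$g(d,n)-M(d,n)=\Theta(n^{\ell-1})$.
The proof uses that a face all of whose vertices are equilibria has a
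proper coloring of its facets with few colors.
Convexity then forces certain facets not to meet, which costs vertices.
A finer version of this argument gives $M(5,n)\le n^2+2.4n-1$.

We do not determine the exact constant in the gap.
Section~\ref{s-disc} says what remains.

\subsection{Related work}

The use of dual cyclic polytopes for games with many equilibria is due
to von Stengel \cite{vS}, who refuted the conjecture $M(n,n)=2^n$ of
Quint and Shubik \cite{QS} for $n\ge6$.
That conjecture holds for $n=4$ \cite{Kei,MP} and $n=5$ \cite{SSB}.
Von Stengel also doubled equilibrium numbers by adding one row and one
column, which replaces both polytopes by prisms.
Our construction modifies this prism.
It extends to all odd dimensions the truncation by which \cite{ITS}
handles $3\times n$ games with even~$n$.

Odd polygons as obstructions appear in \cite{Kei,SSB,ITS}, and
colorings are used in \cite{ITS} for $d=3$.
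We use Joswig's coloring theorem \cite{Jos} for higher dimensions.
The device of deleting a vertex of a simplicial polytope and examining
the faces that it had hidden is known from the proof that vertex links
of neighborly polytopes are stacked.
That result is due to Perles and to Bagchi and Datta; see
\cite[Section~4]{NZ}.

\section{Background}

We use \cite{Gru,Zie} for standard facts about polytopes.

\subsection{Bimatrix games and best-response polytopes}

A $d\times n$ game $(A,B)$ with positive payoffs has the best-response
polytopes
\[
P=\{x\in\reals^d\mid x\ge\mathbf0,\ B^\top x\le\mathbf1\},
\qquad
Q=\{y\in\reals^n\mid Ay\le\mathbf1,\ y\ge\mathbf0\}.
\]
In each polytope the inequalities are labeled $1,\ldots,d+n$ in this
order.
The labels of a point are those of its tight inequalities.
The game is \emph{nondegenerate} if no point of $P$ has more than $d$
labels and no point of $Q$ more than~$n$.
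Both polytopes are then simple.
An \emph{equilibrium} is a pair of vertices with complementary label
sets.
The artificial equilibrium is $(\mathbf0,\mathbf0)$, and the others are
the Nash equilibria up to scaling.

\begin{lemma}[{\cite[Prop.~2.1]{vS}}]
\label{l-game}
Let $P$ and $Q$ be simple polytopes of dimensions $d$ and $n$, each
with $d+n$ facets, labeled bijectively with the same labels.
If they have $E\ge1$ complementary vertex pairs, then some
nondegenerate $d\times n$ game has $E$ equilibria.
\end{lemma}

\begin{lemma}[{\cite{Sha}, \cite[Lemma~5]{SSB}}]
\label{l-index}
Every equilibrium has an index $\pm1$, and adjacent equilibrium
vertices of $P$ have opposite index.
Hence the graph of $P$ has no odd cycle of equilibrium vertices.
In particular, a clique contains at most two of them.
\end{lemma}

\subsection{Cyclic polytopes and the swap labeling}

A bitstring is a \emph{Gale string} if every maximal run of 1's with a
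0 on each side has even length.
We identify bitstrings with the sets of positions of their 1's.
The vertices of the dual cyclic $d$-polytope with $N$ facets are the
Gale strings of length $N$ with $d$ 1's.
By the Upper Bound Theorem \cite{McM}, their number for $N=d+n$ is
$g(d,n)$.
It has order $n^\ell$, and $g(2\ell+1,n)=2\binom{n+\ell}\ell$.

Following \cite{vS,ITS}, call a string \emph{$(\ell,k)$-swappable} if
it has $2\ell$ 1's and $2k$ 0's and is composed of blocks 11, 00 and
0110.
The number $\sigma(\ell,k)$ of these strings has the generating
function $1/(1-t-s-ts)$. Thus
\begin{equation}
\label{rec}
\sigma(\ell,k)-\sigma(\ell,k-1)=\sigma(\ell-1,k)+\sigma(\ell-1,k-1)
\qquad(\ell,k\ge1),
\end{equation}
and
\begin{equation}
\label{gf}
\sum_{\ell\ge0}\sigma(\ell,k)\,t^\ell
=\frac{(1+t)^k}{(1-t)^{k+1}}
=\frac{\exp\bigl(2k(t+t^3/3+t^5/5+\cdots)\bigr)}{1-t}\,.
\end{equation}
For fixed $\ell\ge1$ this gives
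\begin{equation}
\label{asym}
\sigma(\ell,k)=\frac{(2k)^\ell}{\ell!}+\frac{(2k)^{\ell-1}}{(\ell-1)!}
+O(k^{\ell-2}).
\end{equation}

The \emph{swap labeling} exchanges the labels $2i-1$ and $2i$ for
all~$i$.
Take two dual cyclic polytopes of dimensions $2\ell$ and $2k$ with
$2\ell+2k$ facets, and give the second one the swap labeling.
By \cite[Theorem~3]{ITS}, the number of complementary pairs is
\begin{equation}
\label{even}
\sigma(\ell,k)+\sigma(\ell-1,k-1).
\end{equation}
Doubling gives twice this number for size $(2\ell+1)\times(2k+1)$.
For size $(2\ell+1)\times2k$, the number obtained in
\cite[Theorem~7]{ITS} is
\begin{equation}
\label{mixed}
\sigma(\ell,k)+\sigma(\ell,k-1).
\end{equation}

\section{Games with an odd number of rows}
\label{s-odd}

In Subsection~\ref{s-constr} we construct the new games.
In Subsection~\ref{s-compare} we compare them with games from cyclic
polytopes.

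\subsection{Adding one row and two columns}
\label{s-constr}

Let $\ell\ge1$ and $k\ge3$, and put $m=\ell+k-1$ and
$I=\{1,\ldots,2m\}\setminus\{3,4\}$.
Let $U$ be the $2\ell$-dimensional affine space of real polynomials $f$
of degree at most $2\ell$ with $\sum_{i\in I}f(i)=1$.
Define
\begin{align*}
P_1&=\{f\in U\mid f(i)\ge0\text{ for }i\in I\},\\
P_0&=\{f\in P_1\mid f(3)\ge0,\ f(4)\ge0\},\\
P_2&=\{f\in P_1\mid f(3)\le0,\ f(4)\le0\}.
\end{align*}
These sets are bounded because $|I|>2\ell$.
A polynomial in $U$ has at most $2\ell$ roots, so no point satisfies
more than $2\ell$ of the inequalities with equality.
The vertices are the points with exactly $2\ell$ tight inequalities.

Let $\G_0$ and $\G_1$ be the families of root sets of the vertices of
$P_0$ and~$P_1$.
A polynomial changes sign at each simple root.
Hence $\G_0$ consists of the Gale strings with $2\ell$ 1's on the
positions $1,\ldots,2m$, and $\G_1$ of those on the positions in~$I$.

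The polytope $P_2$ records the difference between the two families.

\begin{lemma}
\label{l-flip}
Let $F$ belong to exactly one of $\G_0$ and $\G_1$.
Then $P_2$ has a vertex whose root set is $F$ with $3$ and $4$
interchanged.
\end{lemma}

\begin{proof}
Let $F\in\G_1\setminus\G_0$, with vertex $f$ of~$P_1$.
All roots of $f$ are in $I$, so $f(3)$ and $f(4)$ have the same sign.
It is negative because $f\notin P_0$.
Hence $f$ is a vertex of~$P_2$.

Let $F\in\G_0\setminus\G_1$, with vertex $f$ of~$P_0$.
Then $F$ meets $\{3,4\}$.
If it contains both elements, $f$ is a vertex of~$P_2$.
Otherwise write $\{3,4\}=\{i,j\}$ with $i\in F$, and
$f(t)=(t-i)\,r(t)$.
The polynomial $r$ has no root in the interval $[3,4]$, and
$(j-i)\,r(j)=f(j)>0$.
So $f^*(t)=(t-j)\,r(t)$ satisfies $f^*(j)=0$ and $f^*(i)<0$.
It has the same signs as $f$ on~$I$.
A positive multiple of $f^*$ is the required vertex.
\end{proof}

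We now place all three polytopes on the boundary of one polytope of
dimension $2\ell+1$.
Choose $L>\max_{f\in P_1}(|f(3)|+|f(4)|)$ and a small $\delta>0$.
Let $P$ be the set of all $(f,z)\in U\times\reals$ that satisfy the
following inequalities, with three new labels $\alpha,\beta,\gamma$:
\begin{equation}
\label{newP}
\begin{array}{rcl@{\qquad}l}
f(i)&\ge&0&\text{label $i$, for $i\in I$},\\
z+f(i)&\ge&0&\text{label $i$, for $i\in\{3,4\}$},\\
z&\ge&0&\text{label }\alpha,\\
L-z&\ge&0&\text{label }\beta,\\
z+f(3)+f(4)+\delta&\ge&0&\text{label }\gamma.
\end{array}
\end{equation}

\begin{lemma}
\label{l-twice}
For small $\delta>0$ and every $F\in\G_0\cup\G_1$, two of the three
sets $F\cup\{\alpha\}$, $F\cup\{\beta\}$, $F\cup\{\gamma\}$ are exact
label sets of vertices of~$P$.
\end{lemma}

\begin{proof}
The face with label $\alpha$ is $P_0\times\{0\}$, and the inequalities
$\beta$ and $\gamma$ are strict on it.
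This gives $F\cup\{\alpha\}$ for $F\in\G_0$.

The face with label $\beta$ is $P_1\times\{L\}$, and the inequalities
$3,4,\alpha,\gamma$ are strict on it.
This gives $F\cup\{\beta\}$ for $F\in\G_1$.

On the face with label $\gamma$ we have $z=-f(3)-f(4)-\delta$.
Inequality~3 becomes $f(4)\le-\delta$, and inequality~4 becomes
$f(3)\le-\delta$.
Then $\delta\le z<L$, so $\alpha$ and $\beta$ are strict.
This face is therefore a perturbation of $P_2$ with the labels 3 and~4
interchanged.
Each vertex of $P_2$ has exactly $2\ell$ tight inequalities, so it
persists for small~$\delta$.
By Lemma~\ref{l-flip}, we obtain $F\cup\{\gamma\}$ whenever $F$ lies in
exactly one of $\G_0$ and~$\G_1$.

In every case $F$ occurs twice.
\end{proof}

\begin{theorem}
\label{t-new}
Let $d=2\ell+1\ge3$ and $n=2k\ge6$. Then
\begin{equation}
\label{new}
M(d,n)\ge2\bigl(\sigma(\ell,k-1)+\sigma(\ell-1,k-2)
+\sigma(\ell-1,k-3)\bigr).
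\end{equation}
\end{theorem}

\begin{proof}
Let $Q_0$ be the dual cyclic polytope of dimension $2k-2$ with $2m$
facets and the swap labeling.
Let $Q$ be the product of $Q_0$ with a triangle whose sides have the
labels $\alpha,\beta,\gamma$.
Then $Q$ is a simple $n$-polytope with $2m+3=d+n$ facets.

Call $F\subseteq\{1,\ldots,2m\}$ \emph{matched} if its complement in
$\{1,\ldots,2m\}$ is the label set of a vertex of~$Q_0$.
Each of $\alpha,\beta,\gamma$ is missed by one vertex of the triangle.
By Lemma~\ref{l-twice}, every matched set in $\G_0\cup\G_1$ therefore
yields two complementary pairs of $P$ and~$Q$.

By (\ref{even}), $\G_0$ contains $\sigma(\ell,k-1)+\sigma(\ell-1,k-2)$
matched sets.
Consider in addition the $\sigma(\ell-1,k-3)$ strings
\[
01\,00\,10\;S,\qquad\text{$S$ is $(\ell-1,k-3)$-swappable}.
\]
They are not in $\G_0$, because they begin with 010.
Deleting positions 3 and~4 leaves the Gale string $0110\,S$, so they
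are in~$\G_1$.
Complementing all bits and applying the swap gives $01\,11\,10\,S'$,
where $S'$ arises from $S$ by exchanging the blocks 11 and 00.
This is a Gale string, so these sets are matched.

We have found the number of complementary pairs stated in (\ref{new}).
Finally, perturb the inequalities (\ref{newP}) slightly so that $P$ is
simple.
The vertices in Lemma~\ref{l-twice} have exactly $d$ tight inequalities
and persist.
Every label occurs at one of them, so $P$ has $d+n$ facets.
Now apply Lemma~\ref{l-game}.
\end{proof}

For $\ell=1$ the right side of (\ref{new}) is $2n+2=g(3,n)$.
For $\ell=2$ it is $n^2+2n-14$, whereas (\ref{mixed}) is $n^2+2$.

\subsection{Comparison with cyclic polytopes}
\label{s-compare}

\begin{theorem}
\label{t-compare}
Let $d=2\ell+1\ge5$.
\begin{enumerate}
\item[\rm(a)]
For every even $n\ge3d-5$, the bound $(\ref{new})$ is strictly larger
than $(\ref{mixed})$.
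\item[\rm(b)]
For fixed $d$ and $n$ of either parity,
\[
1-\frac{M(d,n)}{g(d,n)}\le\binom\ell2\frac1n+O\Bigl(\frac1{n^2}\Bigr).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $n=2k$, and let $p(k)$ be the common value of the two sides of
(\ref{rec}).
Then (\ref{mixed}) equals $2\sigma(\ell,k-1)+p(k)$, and the bound
(\ref{new}) equals $2\sigma(\ell,k-1)+2p(k-2)$.
By (\ref{gf}), $p(k)$ is the coefficient of $t^\ell$ in
\[
\frac{2t}{1-t^2}\,\exp\bigl(2k(t+t^3/3+\cdots)\bigr).
\]
So $p$ is a polynomial of degree $\ell-1$ with nonnegative
coefficients.
The assumption on $n$ says that $k-2\ge3(\ell-1)$. Hence
\[
p(k)\le\Bigl(1+\frac2{k-2}\Bigr)^{\ell-1}p(k-2)
\le e^{2/3}\,p(k-2)<2\,p(k-2).
\]

(b) Use (\ref{new}) for $n=2k$, and twice (\ref{even}) for $n=2k+1$.
By (\ref{asym}), both numbers are
\[
\frac{2n^\ell}{\ell!}+\frac{2n^{\ell-1}}{(\ell-1)!}+O(n^{\ell-2}),
\]
while
\[
g(d,n)=\frac{2n^\ell}{\ell!}+\frac{(\ell+1)\,n^{\ell-1}}{(\ell-1)!}
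+O(n^{\ell-2}).
\]
The difference is $n^{\ell-1}/(\ell-2)!+O(n^{\ell-2})$.
Dividing by $g(d,n)$ gives the claim.
\end{proof}

The gain over (\ref{mixed}) is $2n^{\ell-1}/(\ell-1)!+O(n^{\ell-2})$.
The next proposition shows that it is unavailable as long as $P$ is
dual cyclic.

\begin{proposition}
\label{p-cyc}
Let $d=2\ell+1\ge5$ be fixed and $n=2k$.
Consider a nondegenerate $d\times n$ game in which $P$ is
combinatorially a dual cyclic polytope with $d+n$ facets, and $Q$ is
arbitrary.
Then the game has at most
$\sigma(\ell,k)+\sigma(\ell,k-1)+O(n^{\ell-2})$ equilibria.
For $d=5$ it has at most $n^2+2$.
\end{proposition}

\begin{proof}
Number the facets $1,\ldots,N$ in Gale order, where $N=d+n$ is odd.
A set $F$ is a vertex of $P$ if and only if $F\cup\{0\}$ is the union
of $\ell+1$ disjoint edges of the cycle $0,1,\ldots,N$.
Group the vertices by the set $S$ of even elements of $F\cup\{0\}$.
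It contains 0 and $\ell$ more of the $\ell+k+1$ even positions.

Split $S$ into maximal runs of cyclically consecutive even positions,
and let $\rho(S)$ be the number of runs.
A run of length $r$ has $r+1$ odd neighbors.
The set $F$ omits exactly one of them, and these choices are arbitrary
and independent for different runs.
Vertices that differ only in the choice for one run are pairwise
adjacent.
If at most one run has length $r\ge2$, then by Lemma~\ref{l-index} the
group contains at most $2^{\rho(S)}$ equilibrium vertices.

Record, after each element of $S$, the number of even positions
skipped before the next element.
This identifies $S$ with a composition of $k$ into $\ell+1$ nonnegative
parts, of which $\rho(S)$ are nonzero.
So $\sum_S2^{\rho(S)}$ is the coefficient of $s^k$ in
$\bigl(\frac{1+s}{1-s}\bigr)^{\ell+1}$.
By (\ref{gf}) and the symmetry of $\sigma$, this coefficient is
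$\sigma(\ell,k)+\sigma(\ell,k-1)$.

Two runs of length at least two require two zero parts.
There are $O(k^{\ell-2})$ such sets $S$, each with a group of at most
$2^{\ell+1}$ vertices.
For $\ell=2$ there is none, because $|S|=3$.
\end{proof}

\section{Upper bounds for all games}
\label{s-upper}

Consider any nondegenerate $d\times n$ game with $d\ge4$, and let
$N=d+n$.
We work with the simplicial polytope $K$ polar to~$P$.
Its vertices are the labels that define facets of~$P$.
After a small perturbation that keeps the face lattice, they are in
general position.
We identify faces with their vertex sets.

A facet of $K$ is \emph{good} if it corresponds to an equilibrium
vertex of~$P$, and \emph{bad} otherwise.
Let $b$ be the number of bad facets.
Let $\mu$ be the number of $\ell$-element sets of labels that are not
faces of~$K$.

\subsection{Colorings and hidden faces}

The \emph{link} of a face $S$ consists of the faces $G$ disjoint from
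$S$ for which $G\cup S$ is a face.
It is the boundary complex of a simplicial polytope of dimension
$d-|S|$.
We use the following theorem.

\begin{lemma}[Joswig \cite{Jos}]
\label{l-color}
Suppose that every face with $e-2$ vertices of a simplicial
$e$-polytope, $e\ge3$, lies in an even number of facets.
Then the graph of the polytope has a proper vertex coloring with $e$
colors.
\end{lemma}

The facets of $K$ that contain a face with $d-2$ vertices form a cycle
in the graph of~$P$.
By Lemma~\ref{l-index}, their number is even if all of them are good.

Suppose that $K$ is not a simplex.
For a vertex $v$, let $K_v$ be the convex hull of the other vertices,
which is a simplicial $d$-polytope.
A facet of $K_v$ is \emph{visible} if its hyperplane separates $v$
from~$K_v$.
Say that $v$ \emph{hides} a set $R$ if $R$ is a face of $K_v$ but not
of~$K$.

\begin{lemma}
\label{l-visible}
\begin{enumerate}
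\item[\rm(a)]
If $S$ is a face of $K$ and $v\in S$, then $S\setminus\{v\}$ lies in a
visible facet of~$K_v$.
\item[\rm(b)]
If $R$ lies in a visible facet of $K_v$, then either $v$ hides $R$, or
$R\cup\{v\}$ is a face of~$K$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The facets of $K$ that contain $v$ are the pyramids with apex $v$
over the ridges between visible and invisible facets of $K_v$
\cite[Section~5.2]{Gru}.

(b) Suppose that $R$ is a face of~$K$.
Take an affine function that is zero on $R$ and positive on the other
vertices of~$K$.
Take another that is zero on the visible facet, nonnegative on $K_v$,
and negative at~$v$.
A positive combination of the two vanishes at $v$ and defines the face
$R\cup\{v\}$.
\end{proof}

\begin{lemma}
\label{l-few}
Let $R$ be a set of at most $d$ vertices that is not a face of~$K$.
Then at most $d+2-|R|$ vertices hide~$R$.
If $K$ has at least $d+3$ vertices, then at most $d+1-|R|$ do.
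\end{lemma}

\begin{proof}
Project along the affine hull of $R$, so that $R$ is mapped to the
origin of $\reals^q$ with $q=d+1-|R|$.
The other vertices become vectors, any $q$ of which are linearly
independent.
The set $R$ is a face of $K$, or of $K_v$, if and only if the origin is
not in the convex hull of the corresponding vectors.

By Carath\'eodory's theorem, the origin is in the convex hull of a set
$W$ of $q+1$ of the vectors.
Every vertex that hides $R$ belongs to every such set.
This proves the first claim.

If $K$ has at least $d+3$ vertices, there is a vector $w\notin W$.
The set $W$ spans $\reals^q$ positively, so $-w$ lies in the cone of
$q$ elements of~$W$.
The remaining element of $W$ does not hide~$R$.
\end{proof}

\subsection{The order $1/n$ is exact}

\begin{theorem}
\label{t-upper}
For all $d\ge4$ and $n\ge1$,
\[
M(d,n)\le g(d,n)-4^{-d}\binom{d+n}{\ell-1}.
\]
\end{theorem}

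\begin{proof}
For each $\ell$-set $R$ of labels that is not a face, let $W(R)$
consist of $R$ and the vertices that hide it.
We let $W(R)=R$ if $K$ is a simplex or if $R$ contains a label that is
not a vertex.
By Lemma~\ref{l-few}, $|W(R)|\le d+2$.

We claim that every set $S$ of $\ell-1$ labels lies in a bad facet or
in some $W(R)$.
If $S$ is not a face, any $\ell$-set $R\supset S$ will do.
So let $S$ be a face that lies only in good facets, and let
$e=d-\ell+1\ge3$.
Then $K$ is not a simplex, since otherwise $S$ would lie in three
pairwise adjacent good facets.
By Lemmas \ref{l-index} and~\ref{l-color}, the graph of the link of $S$
is $e$-colorable.

Because $\ell\ge2$, we can choose $v\in S$.
Let $T=S\setminus\{v\}$.
By Lemma~\ref{l-visible}(a), $T$ lies in a visible facet $F$ of~$K_v$.
The set $F\setminus T$ has $d-\ell+2=e+1$ elements, so it is not a
clique in the link of~$S$.
Hence $S\cup\{x,y\}$ is not a face of $K$ for some distinct
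$x,y\in F\setminus T$.
By Lemma~\ref{l-visible}(b), $v$ hides the $\ell$-set $R=T\cup\{x,y\}$.
Thus $S\subseteq W(R)$, which proves the claim. It follows that
\begin{equation}
\label{cover}
\binom N{\ell-1}\le\binom{d+2}{\ell-1}(b+\mu)\le2^{d+1}(b+\mu).
\end{equation}

Let $(h_j)$ be the $h$-vector of $K$, and $(h_j^*)$ that of the cyclic
$d$-polytope with $N$ vertices.
McMullen's proof of the Upper Bound Theorem gives $h_j\le h_j^*$ for
all~$j$ \cite{McM}, \cite[Section~8.4]{Zie}.
The polytope $K$ has $\sum_jh_j$ facets, and
$\sum_{j\le\ell}\binom{d-j}{\ell-j}h_j$ faces with $\ell$ vertices.
In the cyclic polytope every $\ell$-set is a face. Therefore
\[
\mu=\sum_{j\le\ell}\binom{d-j}{\ell-j}(h_j^*-h_j)
\le2^{d-1}\Bigl(g(d,n)-\sum_jh_j\Bigr).
\]
The game has $E=\sum_jh_j-b$ equilibria, so
$g(d,n)-E\ge2^{1-d}(\mu+b)$.
The theorem follows from (\ref{cover}).
\end{proof}

Combining this with (\ref{old}) gives the order of the gap.

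\begin{corollary}
For every fixed $d\ge4$, we have $1-M(d,n)/g(d,n)=\Theta(1/n)$.
\end{corollary}

\subsection{$5\times n$ games}

For $d=5$ we have $g(5,n)=n^2+3n+2$, and $\mu$ is the number of
non-edges.
We can account for the losses vertex by vertex.
We use a theorem of Fisk \cite{Fis}: if a triangulated 2-sphere has
exactly two vertices of odd degree, then they are not adjacent.

\begin{lemma}
\label{l-two}
Let $d=5$.
If a vertex $v$ lies in at most two bad facets, then the graph of its
link is $4$-colorable.
\end{lemma}

\begin{proof}
The link is a triangulated 3-sphere.
Call one of its edges \emph{odd} if it lies in an odd number of
tetrahedra.
Every odd edge lies in a bad tetrahedron, that is, one that forms a bad
facet with~$v$.

The odd edges at a vertex $u$ of the link correspond to the odd-degree
vertices of the 2-sphere around~$u$, so their number is even.
If they all lie in one tetrahedron, there are thus zero or two of them,
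and Fisk's theorem excludes two.

Apply this first to the vertices that lie in at most one bad
tetrahedron.
It shows that odd edges can only lie in the intersection of two bad
tetrahedra.
All odd edges then lie in one tetrahedron, and a second application
shows that there are none.
Lemma~\ref{l-color} completes the proof.
\end{proof}

Call a vertex \emph{special for} a non-edge $xy$ if it lies in no bad
facet, hides $xy$, and hides no other non-edge.

\begin{lemma}
\label{l-special}
Let $d=5$, and let $K$ have $N$ vertices.
If three vertices are special for the same non-edge, then $\mu\ge N-6$.
\end{lemma}

\begin{proof}
Let $v_1,v_2,v_3$ be special for~$xy$.
The five vertices of a visible facet of $K_{v_i}$ are not a clique in
the 4-colorable link of~$v_i$.
By Lemma~\ref{l-visible}(b), they include a non-edge that $v_i$ hides,
which must be~$xy$.

Let $z\notin\{x,y,v_1,v_2,v_3\}$ be adjacent to all three~$v_i$.
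By Lemma~\ref{l-visible}(a), $z$ lies in a visible facet of $K_{v_i}$,
so $\{x,y,z\}$ is a face of~$K_{v_i}$.
Choose an affine function $\varphi_i$ that is zero at $x,y,z$ and
positive at all other vertices except possibly~$v_i$.
Because $xy$ is not an edge of $K$, every nonzero affine function that
vanishes at $x$ and $y$ is negative at some vertex.
So $\varphi_i(v_i)<0$.

For $i=1,2$, add a positive multiple of $\varphi_3$ to $\varphi_i$ to
obtain a function $\psi_i$ with $\psi_i(v_3)=0$.
It is zero at $x,y,z,v_3$ and positive at all other vertices except
$v_i$, where it must again be negative.
A positive combination of $\psi_1$ and $\psi_2$ is therefore zero at
$x,y,z,v_2,v_3$ and positive at all other vertices except~$v_1$.
So $\{x,y,z,v_2,v_3\}$ is a facet of~$K_{v_1}$.

The ridge $\{x,y,v_2,v_3\}$ lies in only two facets, so there are at
most two such vertices~$z$.
Hence at least $N-7$ vertices outside $\{x,y,v_1,v_2,v_3\}$ form a
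non-edge with some~$v_i$.
The pair $xy$ is one more non-edge.
\end{proof}

\begin{theorem}
\label{t-five}
For all $n\ge5$,
\[
n^2+2n-14\le M(5,n)\le n^2+\tfrac{12}5\,n-1.
\]
\end{theorem}

\begin{proof}
The lower bound is Theorem~\ref{t-new} for even~$n$.
For odd $n$, doubling (\ref{even}) gives $n^2+2n-3$.

For the upper bound, we may assume that $K$ has $N=n+5$ vertices, since
otherwise it has at most $g(5,n-1)=n^2+n$ facets.
By the Dehn--Sommerville equations, a simplicial 5-polytope with $N$
vertices and $f_1$ edges has $2f_1-6N+12$ facets.
So the game has $g(5,n)-2\mu-b$ equilibria, and it suffices to show
\begin{equation}
\label{goal}
2\mu+b\ge\tfrac35N.
\end{equation}
If three vertices are special for the same non-edge, this follows from
Lemma~\ref{l-special} because $N\ge10$.

Otherwise, distribute weights as follows.
Each bad facet gives $\frac15$ to each of its vertices.
Each non-edge gives $\frac25$ to each vertex that hides it, and another
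$\frac15$ to each vertex that is special for it.
By Lemma~\ref{l-few}, at most four vertices hide a non-edge, so it
gives at most $4\cdot\frac25+2\cdot\frac15=2$.
The total weight is thus at most $2\mu+b$.

Every vertex $v$ receives at least $\frac35$.
This is clear if $v$ hides two or more non-edges.
If it hides exactly one, then it lies in a bad facet or is special.
If it hides none, then by Lemma~\ref{l-visible}(b) a visible facet of
$K_v$ is a clique of size five in the link of~$v$.
By Lemma~\ref{l-two}, $v$ then lies in at least three bad facets.
This proves (\ref{goal}).
\end{proof}

\section{Discussion}
\label{s-disc}

Our results give the order of $g(d,n)-M(d,n)$ for every fixed $d\ge4$,
but not its leading coefficient.
The factor $4^{-d}$ in Theorem~\ref{t-upper} is far from the
constructions.
Even for $d=5$, the coefficient of $n$ in $M(5,n)$ is only confined to
the interval from $2$ to~$2.4$.

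We expect that $\binom\ell2$ is the true constant in
Theorem~\ref{t-compare}(b), and have not proved it.
It equals the constant predicted for even $d$ and $n$ by Conjecture~2
of \cite{ITS}, which says that the cyclic games are optimal in that
case.
Theorem~\ref{t-new} and Proposition~\ref{p-cyc} show that the analogous
statement is false for odd $d$ and large even~$n$.
For even $d$ and odd $n\gg d$, we have not improved the constant
$\binom{\ell+1}2$ in (\ref{old}).

\end{document}
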